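\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\title[Almost Sure Thermodynamic Limit in Random Media]
{The Almost Sure Thermodynamic Limit for Interacting Quantum Particles in Random Media:\\ Integrable Interactions and Boundary Conditions}
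\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The energy and the entropy per particle of interacting quantum particles in a random medium are shown to converge almost surely in the thermodynamic limit. If the repulsive tail of the interaction has a monotone integrable majorant, the medium only has to be ergodic. For suitably bounded media that are independent at a distance, stability and an integrable tail are enough; for general ergodic media they are not. Neumann and periodic boundary conditions give the same limit for superstable interactions, and for fermions with stable interactions in dimension at most three. For bosons with stable interactions the Neumann limit may fail to exist.
\end{abstract}

\maketitle

\section{Introduction}

The random Schr\"odinger operator $H_\omega=-\Delta+V_\omega$ of P.~W.~Anderson \cite{An} describes one particle in a disordered sample. A real sample holds a number of particles proportional to its volume, and these particles interact. One is thus led to the operator
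\[
H_\omega(\Lambda,n)=\sum_{i=1}^n\bigl(-\Delta_i+V_\omega(x^i)\bigr)+\sum_{i<j}U(x^i-x^j),\qquad x^i\in\Lambda .
\]
Let $E_\omega(\Lambda,n,S)$ be its eigenvalue number $e^S$. We study the existence of
\begin{equation}\label{eq:intro}
\lim\frac{E_\omega(\Lambda,n,S)}{n},\qquad \Lambda\to\infty,\quad \frac n{|\Lambda|}\to\rho,\quad\frac Sn\to\sigma .
\end{equation}

Without disorder, limits of this kind were constructed by M.~E.~Fisher, R.~B.~Griffiths and D.~Ruelle \cite{Fi,Gr,Ru69}, and for Coulomb forces by E.~H.~Lieb and J.~L.~Lebowitz \cite{LL}. Their dependence on boundary conditions is studied in \cite{Ro71,AN,HS}.

The closest work to ours is that of N.~A.~Veniaminov \cite{Ve}. He assumes that the medium is independent at a distance, that $H_\omega$ is uniformly bounded below, and that the interactions are stable. With Dirichlet conditions, he obtains \eqref{eq:intro} in $L^2(\Omega)$ if $|U(x)|\le A|x|^{-\lambda}$ at infinity for some $\lambda>d$, and almost surely if the range is finite. He leaves open almost sure convergence for infinite range, as well as Neumann and periodic conditions.

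F.~Klopp and Veniaminov \cite{KV} later proved almost sure convergence of the ground state energy in the one-dimensional pieces model, for $U\ge0$ with $x^3\int_x^\infty U\to0$. In the grand canonical ensemble, X.~Blanc and M.~Lewin \cite{BL} treated disordered Coulomb systems. T.~Jaeck and V.~A.~Zagrebnov \cite[Section~2]{JZ} outlined the existence of the pressure of bosons, and its independence of boundary conditions, for nonnegative $U$ and $V_\omega$.

The present paper addresses both questions of \cite{Ve} and determines how much decay is needed.

Theorem \ref{th:main} gives almost sure convergence in every ergodic medium, provided that the tail of $U$ lies below a monotone integrable function. Independence, moments, lower bounds and stability are not assumed, and integrability cannot be relaxed if the limit is to be finite. For media that are independent at a distance, the same theorem replaces the power law by mere integrability. Theorem \ref{th:counter} shows that one cannot give up monotonicity and independence together.

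The Neumann analog of the theorem of \cite{Ve} is false for bosons (Theorem \ref{th:counter}). By Theorem \ref{th:bc} it is true for superstable interactions in all dimensions, and for fermions with merely stable interactions in dimensions $d\le3$. Periodic conditions and Gaussian potentials are included. Two high-dimensional cases that we do not settle are listed in Remark \ref{rem:open}.

Our main tool is a stationary random packing of space by cubes on which the energy is close to its lower limit. Covering by such cubes is the idea behind the subadditive ergodic theorem \cite{AK}, and randomized coverings were used by E.~Lindenstrauss \cite{Li}. Here the randomization also makes the mean particle density periodic, which is what allows an integrable tail. General shapes are reduced to cubes by filling the complement, as in \cite{Fi,Ru69,LL}. For boundary conditions we use a sliding localization in the spirit of \cite{CLY,HS}, preceded by a cutoff in the occupation numbers.

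Section \ref{sec:model} fixes the model, Section \ref{sec:results} states the results, and Section \ref{sec:proofs} proves the convergence statements. The counterexamples are built in Section \ref{sec:counter}.

\section{Model and Notations}\label{sec:model}

\subsection{Interacting Particles in an Ergodic Medium}

Let $\cV$ be $\R^d$ or $\Z^d$, with Lebesgue or counting measure and with the maximum norm $|x|$. A domain is a bounded open subset of $\cV$. For a site $z\in\Z^d$ and an integer $\ell\ge0$ we use the cells and cubes
\[
\Box_z=\{x\in\cV:|x-z|\le\tfrac12\},\qquad Q_\ell(z)=\{x\in\cV:|x-z|<\ell+\tfrac12\},\qquad Q_\ell=Q_\ell(0).
\]
The statistics is fixed throughout. The space $\mathfrak H^n(\Lambda)$ is $L^2(\Lambda^n)$ (Maxwell--Boltzmann), its symmetric part (bosons), or its antisymmetric part (fermions), and $\mathfrak H^0=\mathbb C$.

Let $(\tau_z)$ be an ergodic measure preserving action of $\Z^d$ on a probability space $(\Omega,\mathbb P)$. The potential is real and jointly measurable, with
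\[
V_\omega\in L^1_{\rm loc}(\cV),\qquad V_{\tau_z\omega}(x)=V_\omega(x+z).
\]
Its positive and negative parts are $V_\omega^\pm$. The interactions are measurable functions $W_n:\cV^n\to\R\cup\{+\infty\}$ with $W_0=W_1=0$. Each is bounded below and is invariant under permutations and common translations of the particles. Pair interactions are those of the form $W_n=\sum_{i<j}U(x^i-x^j)$ with $U$ even.

Let $\cD(\Lambda,n)$ consist of the bounded functions $\Psi\in\mathfrak H^n(\Lambda)\cap H^1_0(\Lambda^n)$ with $\int W_n|\Psi|^2<\infty$, extended by zero. Put
\[
h_\omega(\Psi)=T(\Psi)+\int\Bigl(\sum_iV_\omega(x^i)+W_n\Bigr)|\Psi|^2,\qquad T(\Psi)=\int|\nabla\Psi|^2 .
\]
On the lattice the Sobolev condition is void and $T$ is the sum of squared differences along bonds. For $S\in\R$ define
\begin{equation}\label{eq:E}
E_\omega(\Lambda,n,S)=\inf_{\substack{\cL\subset\cD(\Lambda,n)\\ \dim\cL=\lceil e^S\rceil}}\ \max_{\Psi\in\cL,\ \|\Psi\|=1}h_\omega(\Psi),\qquad\inf\varnothing=+\infty .
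\end{equation}
This is nondecreasing in $S$ and nonincreasing in $\Lambda$. If $V_\omega^-$ is form bounded on $\Lambda$ with relative bound less than one, truncation of $|\Psi|$ shows that $\cD(\Lambda,n)$ is a form core. Then \eqref{eq:E} is the eigenvalue number $\lceil e^S\rceil$ of the Dirichlet Hamiltonian $H_\omega(\Lambda,n)$, which acts in the closure of $\cD(\Lambda,n)$. The entropy is
\[
S_\omega(E,\Lambda,n)=\log\#\{j\ge1:E_\omega(\Lambda,n,\log j)\le E\}.
\]

\begin{remark}\label{rem:count}
In \eqref{eq:E} one may restrict $\cL$ to a countable family that does not depend on $\omega$. Indeed, for each integer $M$ choose a countable subset of $\{\Psi\in\cD(\Lambda,n):|\Psi|\le M\}$ that is dense for the form $T(\Psi)+\int(1+|W_n|)|\Psi|^2$. Approximate a basis of $\cL$ from these subsets; the terms containing $V_\omega$ converge by dominated convergence. In particular $E_\omega$ is measurable.
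\end{remark}

A domain is \emph{cellular} if it is the interior of a finite union of cells. For such a domain the Neumann energy $E^{\rm N}_\omega$ is defined by replacing $H_0^1(\Lambda^n)$ with $H^1(\Lambda^n)$ or, on the lattice, by keeping only the bonds inside $\Lambda^n$.

\subsection{Thermodynamic Limit}

Let $\partial_h\Lambda$ be the set of points within distance $h$ of both $\Lambda$ and $\cV\setminus\Lambda$. Consider domains with $|\Lambda_k|\to\infty$. As in \cite{LL}, the sequence is \emph{regular} if $\diam\Lambda_k=O(|\Lambda_k|^{1/d})$ and $|\partial_h\Lambda_k|=o(|\Lambda_k|)$ for each $h$. It is \emph{centered} if $\dist(0,\Lambda_k)=O(|\Lambda_k|^{1/d})$. It is a \emph{Fisher sequence} if
\[
\lim_{\alpha\to0}\limsup_{k\to\infty}\,|\partial_{\alpha\diam\Lambda_k}\Lambda_k|/|\Lambda_k|=0 .
\]
Fisher sequences are regular, because their terms eventually contain balls of radius proportional to the diameter. The thermodynamic limit is
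\begin{equation}\label{eq:TL}
k\to\infty,\qquad n_k/|\Lambda_k|\to\rho>0,\qquad S_k/n_k\to\sigma\ge0 .
\end{equation}

\section{Main Results}\label{sec:results}

We first list the assumptions. Only the first one is always in force.

\textbf{Integrable tail.} There are $R_0\ge2$ and an even function $0\le u\in L^1(\cV)$ such that, whenever $|x^i-y^j|\ge R_0$ for all $i,j$,
\[
W_{n+m}(\mathbf x,\mathbf y)\le W_n(\mathbf x)+W_m(\mathbf y)+\sum_{i,j}u(x^i-y^j).\tag{\textbf{Int}}
\]
For pair interactions this holds if $U^+$ is integrable outside some ball.

\textbf{Monotone majorant.} A \emph{profile} is a nonincreasing function $\eta:[0,\infty)\to[0,\infty)$ with $\int_\cV\eta(|x|)\,dx<\infty$. The condition is that
\[
u(x)=\eta(|x|)\quad\text{for a profile }\eta.\tag{\textbf{Mon}}
\]
It covers both the tempered pair interactions and the compactly supported many-body interactions of \cite{Ve}. It also allows tails such as $|x|^{-d}(\log|x|)^{-1-\delta}$ with $\delta>0$.

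\textbf{Independence at a distance.} For any two sets at distance greater than $R_0$,
\[
\text{the restrictions of $V_\omega$ to these sets are independent.}\tag{\textbf{IAD}}
\]

\textbf{Stable and superstable interactions} \cite{Ru69,Ru70}. Let $N_z$ be the number of particles in $\Box_z$. The conditions are that, almost everywhere and with constants $B,c>0$ independent of $n$,
\begin{gather*}
W_n\ge-Bn,\tag{\textbf{SI}}\\
W_n\ge c\sum_zN_z^2-Bn.\tag{\textbf{SS}}
\end{gather*}

\textbf{Lower regular interactions.} The interactions are by pairs and
\[
U(x)\ge-\zeta(|x|)\quad\text{for a profile }\zeta.\tag{\textbf{LR}}
\]

\textbf{Moments of the negative part.} There is $0\le\nu\in L^q(\Omega)$ such that
\[
\int_{\Box_0}V_\omega^-|\varphi|^2\le\frac12\int_{\Box_0}|\nabla\varphi|^2+\nu(\omega)\int_{\Box_0}|\varphi|^2,\qquad\varphi\in H^1(\Box_0).\tag{$\mathbf M_q$}
\]
On the lattice this means $V^-_\omega(0)\in L^q(\Omega)$. It holds for all finite $q$ if $V_\omega\ge-C$, or if $V_\omega$ is a Gaussian field with continuous paths.

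\begin{theorem}[almost sure thermodynamic limit]\label{th:main}
Assume \textup{(Int)} and one of the following:
\begin{enumerate}
\item[(a)] \textup{(Mon)} holds.
\item[(b)] \textup{(IAD)} holds. If $\cV=\R^d$, assume also \textup{(SI)} and $V_\omega\ge-C$, and, when $d\ge5$, that $V_\omega\le C$. Here $C$ is non-random.
\end{enumerate}
Then there is a non-random, convex, lower semicontinuous function $e:(0,\infty)\times\R\to[-\infty,+\infty]$, nondecreasing in its second variable, with the following property. Put $\cF=\{e<+\infty\}$. For almost every $\omega$, along all centered regular sequences, and for all $\rho,\sigma$ with $(\rho,\rho\sigma)\notin\cF\cap\partial\cF$, one has in the limit \eqref{eq:TL}
\begin{equation}\label{eq:conv}
\frac{E_\omega(\Lambda_k,n_k,S_k)}{n_k}\longrightarrow\cE(\rho,\sigma):=\frac{e(\rho,\rho\sigma)}\rho .
\end{equation}
Along any non-random regular sequence, \eqref{eq:conv} holds in probability. It holds in $L^p(\Omega)$, $1\le p<\infty$, if moreover $(\rho,\rho\sigma)$ is interior to $\cF$, \textup{(SI)} holds, $H_\omega$ is uniformly bounded below, and $\int_{\Box_0}V_\omega^+\in L^p(\Omega)$.
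\end{theorem}

The excluded set $\cF\cap\partial\cF$ consists of critical points only.

\begin{proposition}[critical densities]\label{prop:crit}
There are $\rho_c\in(0,\infty]$ and, for $\rho<\rho_c$, numbers $\sigma_c(\rho)\in(0,\infty]$ such that $(\rho,\rho\sigma)$ is interior to $\cF$ exactly when $\rho<\rho_c$ and $\sigma<\sigma_c(\rho)$. It lies outside $\cF$ if $\rho>\rho_c$ or $\sigma>\sigma_c(\rho)$. If $\cV=\R^d$, then $\sigma_c=\infty$. For Maxwell--Boltzmann statistics, $e$ does not depend on its second variable.
\end{proposition}

Thus in the continuum \eqref{eq:conv} holds for all $\rho\ne\rho_c$ and all $\sigma$. Critical points must be excluded in general: for free lattice fermions the ground state energy is finite when $n=|\Lambda|$ and infinite when $n=|\Lambda|+1$.

\begin{corollary}[almost sure limit of the entropy]\label{cor:entropy}
Under the assumptions of Theorem \ref{th:main}, the following holds almost surely along all centered regular sequences. If $n_k/|\Lambda_k|\to\rho\in(0,\rho_c)$ and $E_k/n_k\to a>\cE(\rho,0)$, then
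\[
S_\omega(E_k,\Lambda_k,n_k)/n_k\longrightarrow\sup\{\sigma\ge0:\cE(\rho,\sigma)\le a\}.
\]
\end{corollary}

We turn to other boundary conditions.

\begin{theorem}[independence of boundary conditions]\label{th:bc}
Add to the assumptions of Theorem \ref{th:main} the conditions \textup{(SI)}, \textup{(LR)} and one of the following:
\begin{enumerate}
\item[(i)] \textup{(SS)} and \textup{(M$_2$)} hold.
\item[(ii)] The particles are fermions and \textup{(M$_{1+d/2}$)} holds. Moreover $d\le3$, or $U\ge0$, or $\cV=\Z^d$.
\end{enumerate}
Then almost surely, along all centered Fisher sequences of cellular domains, \eqref{eq:conv} holds for $E^{\rm N}_\omega$, with the same limit and for the same $\rho,\sigma$. By bracketing it also holds for periodic conditions on cubes $Q_\ell$. In the periodic case, if $|U|$ is bounded by a profile outside a ball, one may also replace $U$ by $U^{\rm per}(x)=\sum_{z\in\Z^d}U(x+(2\ell+1)z)$.
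\end{theorem}

Neither theorem holds under stability and integrability alone.

\begin{theorem}[counterexamples]\label{th:counter}
Let the particles be bosons.
\begin{enumerate}
\item[(1)] On $\Z^2$ there are a bounded ergodic potential and a stable pair potential $U\in\ell^1(\Z^2)$ with the following property. Along the squares $\Lambda=[-R,R)^2$, the ratio $E_\omega(\Lambda,|\Lambda|,0)/|\Lambda|$ converges neither almost surely nor in probability.
\item[(2)] On $\R$ there is a bounded smooth ergodic potential satisfying \textup{(IAD)} with the following property. For every $U\ge0$ vanishing on $[-2,2]$ and all $n_\ell\ge1$, the ratio $E^{\rm N}_\omega(Q_\ell,n_\ell,0)/n_\ell$ converges neither almost surely nor in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
Integrability is the threshold for a finite limit. Let $V_\omega\ge-C$ and let $U\ge0$ be a nonincreasing, non-integrable function of $|x|$. Cover a term $\Lambda$ of a regular sequence by $O(|\Lambda|r^{-d})$ cubes of side $r$. By the Schwarz inequality, at least $cnr^d$ pairs are within distance $r$, for $r_0\le r\le|\Lambda|^{1/d}$. Summing over dyadic $r$ gives $\inf W_n/n\to\infty$, so that $E_\omega/n\to+\infty$.
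\end{remark}

\begin{remark}\label{rem:open}
We do not know whether the upper bound on $V_\omega$ is needed in Theorem \ref{th:main}(b) for $d\ge5$. Nor do we know whether Theorem \ref{th:bc} holds for fermions in $\R^d$, $d\ge4$, with stable interactions that are neither superstable nor nonnegative.
\end{remark}

\section{Proofs}\label{sec:proofs}

We use Wiener's ergodic theorem \cite[Chapter 6]{Kr}: for an ergodic action of $\Z^d$ and $f\in L^1$, the averages of $f\circ\tau_z$ over the sites of $Q_L$ tend to $\EE f$ almost surely and in $L^1$.

\subsection{A Subadditive Inequality}

A \emph{block} $b$ consists of a domain $\Lambda_b$, a \emph{label} $v_b=(n_b,S_b,E_b)$, and a subspace $\cL_b\subset\cD(\Lambda_b,n_b)$ of dimension $\lceil e^{S_b}\rceil$. It is \emph{valid} for $\omega$ if $h_\omega(\Psi)\le E_b\|\Psi\|^2$ on $\cL_b$. Validity depends only on the potential in $\Lambda_b$.

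Let $\varrho_\Psi$ be the sum of the one-particle marginals of $|\Psi|^2$. The \emph{density} $\varrho_b$ is the average of $\varrho_\Psi$ over an orthonormal basis of $\cL_b$. It is bounded, vanishes outside $\Lambda_b$, and has integral $n_b$. Put
\[
I(b,b')=\iint\varrho_b(x)u(x-y)\varrho_{b'}(y)\,dx\,dy,\qquad\bar u(r)=\int_{|x|\ge r}u(x)\,dx .
\]
Then $\bar u(r)\to0$ as $r\to\infty$. If some blocks $b'$ have disjoint domains at distance at least $r$ from $\Lambda_b$, and densities at most $M$, then
\begin{equation}\label{eq:far}
\sum_{b'}I(b,b')\le Mn_b\bar u(r).
\end{equation}

The next lemma is the usual product construction \cite{Ru69,Ve}, except that the interaction is estimated only on average.

\begin{lemma}[gluing]\label{lem:glue}
Take finitely many valid blocks inside $\Lambda$, at mutual distances at least $R_0$. Put
\[
(n,S,E)=\sum_bv_b+\Bigl(0,0,\sum_b\sum_{b'\ne b}I(b,b')\Bigr).
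\]
Then $E_\omega(\Lambda,n,S-\log2)\le E$. For Maxwell--Boltzmann statistics one may add $\log(n!/\prod_bn_b!)$ to $S$.
\end{lemma}

\begin{proof}
Assign $n_b$ of the particles to each block $b$. On $\bigotimes_b\cL_b$, condition (Int) gives $h_\omega\le\sum_bE_b+\Phi$, where $\Phi\ge0$ is the sum of $u(x^i-x^j)$ over pairs of particles in different blocks. The compression of $\Phi$ to this space has mean eigenvalue $\frac12\sum_b\sum_{b'\ne b}I(b,b')$. At least half of its eigenvalues are at most twice the mean. So $h_\omega\le E$ on a subspace of dimension at least $e^S/2$.

The $n!/\prod_bn_b!$ assignments of particles to blocks give functions whose supports are at distance at least $2$. These functions are orthogonal both in $L^2$ and for $h_\omega$. Hence symmetrization and antisymmetrization are injective on $\bigotimes_b\cL_b$ and preserve Rayleigh quotients. For Maxwell--Boltzmann statistics, take the direct sum over all assignments.
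\end{proof}

We shall also need \emph{one-particle blocks}. Fix a $j$-dimensional space of smooth compactly supported functions on $Q_1$, with $j\le3$ on the lattice. Its translate to $Q_1(z)$ is a valid block with label
\[
\Bigl(1,\ \log j,\ C_j+C_j\int_{Q_1(z)}V_\omega^+\Bigr).
\]
Call the site $z$ \emph{$A$-moderate} if this integral is at most $A$. The probability of this event tends to $1$ as $A\to\infty$.

\subsection{Limit Points and Stationary Packings}

Let $\cK_\omega\subset\R^3$ be the set of all limits of sequences
\[
(n_k,S_k,E_k)/|Q_{L_k}|\quad\text{with}\quad L_k\to\infty,\quad E_\omega(Q_{L_k},n_k,S_k)\le E_k .
\]
This set is closed and contains $0$. It is preserved by decreasing the second coordinate and by increasing the third. It does not change if we require integer triples and strict inequality, so $\dist(X,\cK_\omega)$ is measurable for each $X$. Since $Q_L(z)\subset Q_{L+|z|}$, we have $\cK_{\tau_z\omega}=\cK_\omega$. By ergodicity the distances to all rational $X$ are almost surely constant. Thus $\cK_\omega$ almost surely equals a non-random set $\cK$.

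Enlarge the probability space by independent uniform \emph{marks} $\xi_z^j\in[0,1]$, with $z\in\Z^d$ and $j\in\mathbb N$. The shift of the marks is mixing, so the product action is ergodic.

A \emph{packing} $P$ assigns to some of the sites $z$ a valid block $b_z$ whose domain contains $Q_1(z)$, subject to three conditions:
\begin{itemize}
\item the assignment is measurable, commutes with shifts, and uses the marks $\xi^j$ for finitely many $j$ only;
\item the domains are at mutual distances at least $R_0$;
\item diameters, labels and densities are bounded by a non-random constant $M=M(P)$.
\end{itemize}
Put
\[
w_z=v_{b_z}+\Bigl(0,0,\sum_{z'\ne z}I(b_z,b_{z'})\Bigr),\qquad Y(P)=\EE w_0,
\]
with $w_z=0$ at sites that carry no block. The field $w$ is stationary, and it is bounded by \eqref{eq:far}. The empty packing has $Y=0$.

\begin{lemma}\label{lem:erg}
Let $w$ be a bounded stationary field. Almost surely, for all sequences $L_k\to\infty$ and all measurable $A_k\subset Q_{L_k}$ with $|\partial_hA_k|=o(L_k^d)$ for each $h$,
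\[
\sum_{z\in A_k\cap\Z^d}w_z=|A_k|\,\EE w_0+o(L_k^d).
\]
For the field of a packing, one may restrict the sum to the blocks contained in $A_k$.
\end{lemma}

\begin{proof}
Let $w_z^r$ be the average of $w$ over the sites of $Q_r(z)$. Replacing $w$ by $w^r$ changes the sum by $O(|\partial_{r+1}A_k|)$, and $A_k$ contains $|A_k|+O(|\partial_1A_k|)$ sites. The remaining error is at most
\[
\sum_{|z|\le L_k}|w_z^r-\EE w_0|=|Q_{L_k}|\bigl(\EE|w_0^r-\EE w_0|+o(1)\bigr).
\]
Now let $r\to\infty$. The restriction in the last assertion removes at most $|\partial_{M+1}A_k|$ terms.
\end{proof}

Let $\cK_0$ be the closure of the set of points $Y(P)+(0,0,t)$, where $P$ is a packing and $t\ge0$. Fix a countable family $\cP$ of packings that gives the same closure. Applying Lemmas \ref{lem:glue} and \ref{lem:erg} to the blocks of $P$ inside $Q_L$, we get $\cK_0\subset\cK$.

\subsection{Every Limit Point Comes from Packings}

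The following statement is the heart of the proof.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem \ref{th:main}, $\cK_0=\cK$, and this set is convex.
\end{proposition}

\begin{proof}
Put $\kappa=6^{-d}/4$. We claim that
\begin{equation}\label{eq:mix}
X\in\cK,\ Y\in\cK_0\quad\Longrightarrow\quad\theta X+(1-\theta)Y\in\cK_0\ \text{ for some }\theta\in[\kappa/4,\kappa].
\end{equation}
This suffices. If $Y$ is a point of $\cK_0$ nearest to $X$, then \eqref{eq:mix} forces $X=Y$. Moreover, a closed set that meets the open segment between any two of its points is convex.

By closedness it is enough to prove \eqref{eq:mix} for $Y=Y(P)$, up to an error $O(\eps)$ with arbitrary $\eps\in(0,\frac12)$. Let $M$ and $w$ belong to $P$, let $\bar\rho=X_1+1$, and let $r$ be a large integer.

\emph{Step 1: choice of new blocks.} Consider the blocks with domain $Q_\ell$ for some $\ell\ge r^2$, with an integer label $v$ satisfying $\bigl|v/|Q_\ell|-X\bigr|<\eps$, and with a subspace from Remark \ref{rem:count}. There are countably many of them. Since $X\in\cK$, almost surely one of them is valid. Hence some finite list $b^1,b^2,\dots$ of them contains a valid block with probability at least $\frac12$. Order the list by nondecreasing $\ell$.

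Let $\beta_z$ be the first valid block in the list translated by $z$, if there is one. Write its domain as $Q_{\ell_z}(z)$ and its volume as $q_z$. Let $\xi_z$ be marks not used by $P$. Call $z$ \emph{active} if $\beta_z$ exists and $\xi_z\le\kappa/q_z$. Call $z$ \emph{retained} if it is active and no other active site $z'$ satisfies $|z-z'|\le6\ell_{z'}$. Distinct retained sites then satisfy
\begin{equation}\label{eq:sep}
|z-z'|>6\max(\ell_z,\ell_{z'}).
\end{equation}
If $F\ge0$ is a function of $\omega$ and of marks other than $\xi_0$, integration over $\xi_0$ gives
\begin{equation}\label{eq:act}
\EE\bigl[q_0\one_{0\text{ active}}\,F\bigr]=\kappa\,\EE\bigl[\one_{\beta_0\text{ exists}}\,F\bigr].
\end{equation}
Let $F$ be the number of active $z'\ne0$ with $|z'|\le6\ell_{z'}$. By stationarity,
\[
\EE F\le\EE\bigl[(12\ell_0+1)^d\one_{0\text{ active}}\bigr]\le6^d\kappa=\tfrac14 .
\]
Since $\one_{0\text{ retained}}\ge\one_{0\text{ active}}(1-F)$, we obtain
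\[
\theta:=\EE\bigl[q_0\one_{0\text{ retained}}\bigr]\in[\kappa/4,\kappa].
\]

\emph{Step 2: the new packing.} The cubes $Q_{\ell_z+r}(z)$, with $z$ retained, are disjoint by \eqref{eq:sep}. Delete the blocks of $P$ whose sites lie in these cubes, and insert the blocks $\beta_z$ with $z$ retained. For large $r$, each new block is at distance at least $r/2\ge R_0$ from every other remaining block. We thus obtain a packing $P'$. Let us compute $Y(P')$.

By stationarity, the deleted terms $w_z$ have mean per site
\[
\EE\Bigl[\one_{0\text{ retained}}\sum_{|z|\le\ell_0+r}w_z\Bigr].
\]
By \eqref{eq:act}, this differs from $\theta Y$ by at most
\[
\kappa\,\EE\sup_{\ell\ge r^2}\Bigl|\,|Q_\ell|^{-1}\sum_{|z|\le\ell+r}w_z-Y\Bigr|,
\]
which tends to $0$ as $r\to\infty$ by the ergodic theorem and bounded convergence.

The labels of the new blocks contribute $\theta X+O(\eps)$. By \eqref{eq:far} and stationarity, the interactions between new and old blocks contribute at most $2M\kappa\bar\rho\,\bar u(r/2)$. The surviving old blocks lose their interactions with the deleted ones, which lowers the third coordinate by some $t\ge0$. Therefore
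\[
Y(P')+(0,0,t)=\theta X+(1-\theta)Y+(0,0,J)+O(\eps)+o(1)
\]
as $r\to\infty$, where
\[
J=\sum_{z\ne0}\EE\bigl[\one_{0,z\text{ retained}}\,I(\beta_0,\beta_z)\bigr].
\]
It remains to show that $J\to0$.

\emph{Step 3: case \textup{(a)}.} By \eqref{eq:sep}, all distances between a point of $\Lambda_{\beta_0}$ and a point of $\Lambda_{\beta_z}$ lie between $|z|/2$ and $3|z|/2$. Since $\eta$ is nonincreasing,
\[
I(\beta_0,\beta_z)\le\bar\rho^{\,2}q_0q_z\,\eta(|z|/2)\le\bar\rho^{\,2}\int_{\Lambda_{\beta_0}}\int_{\Lambda_{\beta_z}}\eta(|x-y|/3)\,dy\,dx .
\]
The retained domains are disjoint, so $J\le\kappa\bar\rho^{\,2}\int_{|x|\ge r}\eta(|x|/3)\,dx\to0$.

\emph{Step 4: case \textup{(b)}.} Let $p_i$ be the probability that $0$ is active and $\beta_0=b^i$. Because the list is ordered by size, this event depends only on $\xi_0$ and on the potential in $\Lambda_{b^i}$. By (IAD), two such events at sites obeying \eqref{eq:sep} are independent. Introduce the periodic function
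\[
G(x)=\sum_{z\in\Z^d}\sum_ip_i\varrho_{b^i}(x-z).
\]
Independence and the Schwarz inequality give
\begin{equation}\label{eq:J}
J\le\int_{\Box_0}\int_{|x-y|\ge r}G(x)u(x-y)G(y)\,dy\,dx\le\bar u(r)\int_{\Box_0}G^2 .
\end{equation}
So we need a bound on $\int_{\Box_0}G^2$ that is uniform in $r$. By \eqref{eq:act} we have $\sum_ip_i|\Lambda_{b^i}|\le\kappa$, whence $\int_{\Box_0}G\le\kappa\bar\rho$. This settles the lattice case.

In the continuum, (SI) and $V_\omega\ge-C$ give $T(\Psi)\le K|\Lambda_{b^i}|$ for normalized $\Psi\in\cL_{b^i}$ whenever $p_i>0$. Here $K$ does not depend on $r$ or $\eps$. The function $G$ is a weighted sum of marginals of functions $|\Psi|^2$. Differentiating and using the Schwarz inequality, as in \cite{HO}, we find
\[
\int_{\Box_0}|\nabla\sqrt G|^2\le\sum_ip_iK|\Lambda_{b^i}|\le\kappa K .
\]
For $d\le4$ the embedding $H^1(\Box_0)\subset L^4(\Box_0)$ gives the required bound.

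For $d\ge5$ we modify Step 2. Using further marks, translate each new block by an independent vector $a$, uniform in $[-\eps,\eps]^d$. Kinetic and interaction energies inside the block do not change. Since $|V_\omega|\le C$, the potential energy of a normalized $\Psi\in\cL_b$ changes by at most
\[
C\|\varrho_\Psi(\cdot-a)-\varrho_\Psi\|_1\le C\sqrt d\,\eps\|\nabla\varrho_\Psi\|_1\le2C\sqrt d\,\eps\sqrt{n_bT(\Psi)}\le C'\eps|\Lambda_b| .
\]
Raise $E_b$ by $C'\eps|\Lambda_b|$. The block is valid again, and the formula of Step 2 changes by $O(\eps)$. In \eqref{eq:J}, $G$ is now replaced by its average over the translations $a$. This average is at most $(2\eps)^{-d}\kappa\bar\rho$, so again $J\to0$ as $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Define
\[
e(\rho,s)=\inf\{a:(\rho,s,a)\in\cK\}.
\]
Its epigraph is $\cK\cap\{\rho>0\}$. Hence $e$ is convex, lower semicontinuous, and nondecreasing in $s$.

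Fix $\omega$ and marks such that $\cK_\omega=\cK$ and such that Lemma \ref{lem:erg} holds for all $P\in\cP$ and for the indicator fields of the $A$-moderate sites, $A\in\mathbb N$. By Fubini's theorem this is possible for almost every $\omega$. Let $(\Lambda_k)$ be centered and regular. Choose $L_k$ with $\Lambda_k\subset Q_{L_k}$ and $L_k^d=O(|\Lambda_k|)$.

\begin{lemma}\label{lem:lower}
If $E_\omega(\Lambda_k,n_k,S_k)\le E_k$ and $(n_k,S_k,E_k)/|\Lambda_k|\to X$, then $X\in\cK$.
\end{lemma}

\begin{proof}
Along a subsequence, $|\Lambda_k|/|Q_{L_k}|\to\theta\in(0,1]$. There is a valid block with domain $\Lambda_k$ and label $(n_k,S_k,E_k+1)$. Take $P\in\cP$ and $r\ge R_0$, and glue this block to the blocks of $P$ contained in
\[
A_k=\{x\in Q_{L_k}:\dist(x,\Lambda_k)>r\}.
\]
We have $\partial_hA_k\subset\partial_hQ_{L_k}\cup\partial_{r+h}\Lambda_k$ and $|A_k|/|Q_{L_k}|\to1-\theta$. Lemmas \ref{lem:glue} and \ref{lem:erg}, together with \eqref{eq:far}, give
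\[
\theta X+(1-\theta)Y(P)+\bigl(0,0,2M\theta X_1\bar u(r)\bigr)\in\cK .
\]
Let $r\to\infty$. By Proposition \ref{prop:key}, $\theta X+(1-\theta)Y\in\cK$ for every $Y\in\cK$. Choosing $Y$ nearest to $X$ shows that $X\in\cK$.
\end{proof}

Consequently, for all $\rho$ and $\sigma$,
\begin{equation}\label{eq:liminf}
\liminf_kE_\omega(\Lambda_k,n_k,S_k)/n_k\ge\cE(\rho,\sigma).
\end{equation}
This proves \eqref{eq:conv} outside $\cF$.

\emph{Upper bound.} Let $s=\rho\sigma$, let $(\rho,s)$ be interior to $\cF$, and take a real $a>e(\rho,s)$. By convexity $(\rho,s,a)$ is interior to $\cK$. Hence $(1+\delta)(\rho,s+\delta,a-\delta)\in\cK$ for some $\delta>0$. By Proposition \ref{prop:key} there is $P\in\cP$ with $Y(P)=(\rho',s',a')$ such that
\[
t:=\rho/\rho'<1,\qquad ts'>s,\qquad ta'<a .
\]
List the blocks of $P$ inside $\Lambda_k$ in the lexicographic order of their sites. Keep the longest initial segment that holds at most $n_k$ particles. For large $k$ it misses fewer than $M$ particles, because $\rho'>\rho$.

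Lemma \ref{lem:erg} applies to the intersections of $\Lambda_k$ with half-spaces $\{x_1<c_k\}$. So the sum of the $w_z$ over our segment is $t_k|\Lambda_k|Y(P)+o(|\Lambda_k|)$ for some $t_k\in[0,1]$, and the first coordinate forces $t_k\to t$.

At least $(\rho'-\rho)|\Lambda_k|/(2M)$ blocks inside $\Lambda_k$ are unused. If $A$ is fixed large enough, more than $M$ of their sites are $A$-moderate for large $k$. Place the missing particles in one-particle blocks at such sites. By \eqref{eq:far} this adds $O(1)$ to the energy. Lemma \ref{lem:glue} now gives $E_\omega(\Lambda_k,n_k,S_k)\le a|\Lambda_k|$ for large $k$, and \eqref{eq:conv} follows.

\emph{Other modes of convergence.} Integer translations make a regular sequence centered without changing the law of any of the energies. This gives convergence in probability.

Under the additional assumptions $E_\omega/n$ is bounded below, and we need a uniformly integrable upper bound. Choose $(\rho',s')\in\cF$ with $\rho'>\rho$ and $s'>\sigma\rho'$. By the definition of $\cK$ there is a block $b$ with domain $Q_\ell$ such that $S_b>\sigma n_b$ and $n_b>\rho m^d$, where $m=2\ell+1+\lceil R_0\rceil$. The functions in $\cL_b$ are bounded. Hence, for every $\omega$, the translate of $b$ by $z$ is valid with energy label $C+C\int_{Q_\ell(z)}V_\omega^+$.

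Place $\lfloor n_k/n_b\rfloor$ such translates, with $z\in m\Z^d$, inside $\Lambda_k$. Put the remaining particles in one-particle blocks at further sites of $m\Z^d$. For $k$ beyond a non-random index, Lemma \ref{lem:glue} and \eqref{eq:far} give
\[
E_\omega(\Lambda_k,n_k,S_k)\le C|\Lambda_k|+C\sum_{z\in\Lambda_k\cap\Z^d}\int_{\Box_z}V_\omega^+ .
\]
Averages of identically distributed variables in $L^p$ have uniformly integrable $p$-th powers. Convergence in $L^p$ follows.\qed

\subsection{Critical Densities and Entropy}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Choose $A$ such that a site is $A$-moderate with probability greater than $\frac12$. There is $\rho_0=\rho_0(d,R_0)>0$ such that, almost surely for large $L$, the cube $Q_{L-1}$ contains $\lfloor\rho_0|Q_L|\rfloor$ moderate sites at mutual distances at least $R_0+3$. Gluing one-particle blocks there gives $(\rho_0,\rho_0\log j)\in\cF$ for $j=2$, and for all $j$ in the continuum.

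We have $e(\rho,s)=e(\rho,0)$ for $s\le0$, and $\cK$ is convex and contains $0$. Put $\rho_c=\sup\{\rho:(\rho,0)\in\cF\}\ge\rho_0$. The function $s_c(\rho)=\sup\{s:(\rho,s)\in\cF\}$ is concave and nonnegative on $(0,\rho_c)$. At $\rho_0/2$ it is positive, and in the continuum infinite. By concavity the same holds on the whole interval. Set $\sigma_c(\rho)=s_c(\rho)/\rho$.

Finally, the blocks of a packing have $n_b\le M$, so $\log(n!/\prod_bn_b!)\ge n\log n-Cn$. For Maxwell--Boltzmann statistics, Lemma \ref{lem:glue} therefore gives $Y(P)+(0,s,0)\in\cK$ for all $s$, whenever $Y(P)_1>0$. By Proposition \ref{prop:key}, $e$ does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
Let $\sigma^*$ be the supremum. If $\sigma=0$ or $0<\sigma<\sigma^*$, then $\sigma<\sigma_c(\rho)$, and $\cE(\rho,\sigma)<a$ by convexity. By \eqref{eq:conv} the entropy is eventually at least $\sigma n_k$. If $\sigma>\sigma^*$, then by \eqref{eq:liminf} it is eventually less than $\sigma n_k$.
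\end{proof}

\subsection{Proof of Theorem \ref{th:bc}}

Since $E_\omega^{\rm N}\le E_\omega$, it suffices to prove Lemma \ref{lem:lower} for $E_\omega^{\rm N}$, with $X_1>0$. We drop the index $k$ and write $L=|\Lambda|^{1/d}$. Thus we have subspaces $\cL$ of the Neumann form domain with
\[
\dim\cL\ge e^S,\qquad h_\omega\le E\ \text{ on }\cL,\qquad(n,S,E)/L^d\to X,
\]
and we must show that $X\in\cK$. For Maxwell--Boltzmann statistics we may take $S=0$, by Proposition \ref{prop:crit}. The constants $c,C$ do not depend on $k$ or on the parameters $\eps,\alpha$ introduced below.

We use the IMS localization formula \cite[Section 3.1]{CFKS}. If the $F_j$ are real Lipschitz functions with $\sum_jF_j^2=1$, then
\begin{equation}\label{eq:IMS}
\sum_jh_\omega(F_j\Psi)\le h_\omega(\Psi)+\Bigl\|\sum_j|\nabla F_j|^2\Bigr\|_\infty\|\Psi\|^2 .
\end{equation}
This also holds on the lattice, where a bond $\{\mathbf x,\mathbf y\}$ contributes the error $\sum_j|F_j(\mathbf x)-F_j(\mathbf y)|^2\operatorname{Re}\overline{\Psi(\mathbf x)}\Psi(\mathbf y)$.

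\emph{Step 1: an a priori bound.} Put $p=q=2$ in case (i), and $p=1+2/d$, $q=1+d/2$ in case (ii). Let $\nu_z=\nu\circ\tau_z$. We take $\omega$ such that the ergodic theorem holds for $(\nu^q-A)^+$, $A=0,1,2,\dots$. In particular $\sum_{z\in\Lambda}\nu_z^q\le CL^d$. By (M$_q$),
\[
h_\omega(\Psi)\ge\tfrac12T(\Psi)+\int\Bigl(W_n-\sum_z\nu_zN_z\Bigr)|\Psi|^2 .
\]
The sum of the first $N$ Neumann eigenvalues of the unit cube is at least $c(N^{1+2/d}-N)$. For continuum fermions, bracketing into cells therefore gives
\[
T(\Psi)\ge c\int\Bigl(\sum_zN_z^{1+2/d}-n\Bigr)|\Psi|^2 .
\]
For lattice fermions $N_z\le1$. In case (i) we use (SS) instead. Absorbing the terms $\nu_zN_z$ by Young's inequality, we obtain in all cases, for at most $n$ particles,
\begin{equation}\label{eq:apriori}
h_\omega(\Psi)\ge\int\bigl(c\|N\|_p^p-CL^d\bigr)|\Psi|^2,\qquad\|N\|_p^p=\sum_zN_z^p .
\end{equation}

\emph{Step 2: a cutoff in the occupation numbers.} Fix a Lipschitz function $\phi$ with $\one_{\Box_0}\le\phi\le\one_{Q_1}$. Let $R(\mathbf x)$ be the $\ell^p$ norm of $z\mapsto\sum_i\phi(x^i-z)$. Then $R$ is symmetric, $\|N\|_p\le R\le3^d\|N\|_p$, and $|\nabla R|^2\le Cn$. Put $f(t)=\frac\pi2\min(1,t^+)$ and
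\[
F_1=\cos f\Bigl(\frac{R}{AL^{d/p}}-1\Bigr),\qquad F_2=\sin f\Bigl(\frac{R}{AL^{d/p}}-1\Bigr).
\]
By \eqref{eq:apriori} we can fix $A\ge1$ so large that $h_\omega(F_2\Psi)\ge(E+L^d)\|F_2\Psi\|^2$. The error in \eqref{eq:IMS} is at most $\delta=CnL^{-2d/p}=o(L^d)$. For $\Psi\in\cL$ it follows that
\[
h_\omega(F_1\Psi)\le(E+\delta)\|F_1\Psi\|^2-(L^d-\delta)\|F_2\Psi\|^2 .
\]
So multiplication by $F_1$ is injective on $\cL$, and $h_\omega\le E+\delta$ on $F_1\cL$. We replace $\cL$ by $F_1\cL$ and $E$ by $E+\delta$. Then
\begin{equation}\label{eq:occ}
\|N\|_p^p\le CL^d\quad\text{on the support of every }\Psi\in\cL .
\end{equation}

\emph{Step 3: cutting off a boundary layer.} Fix $\eps\in(0,1)$. Let $\Gamma$ be the cellular domain formed by the cells of $\Lambda$ that meet $\partial_{3\alpha L}\Lambda$. By the Fisher condition, $\limsup_k|\Gamma|/L^d\to0$ as $\alpha\to0$. The same holds for $L^{-d}\sum_{z\in\Gamma}\nu_z^q$, because for every $A$ this sum is at most $A|\Gamma|+\sum_{z\in\Lambda}(\nu_z^q-A)^+$. For small $\alpha$ and large $k$, H\"older's inequality and \eqref{eq:occ} give
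\begin{equation}\label{eq:layer}
\sum_{z\in\Gamma}(1+\nu_z)N_z\le\eps L^d\quad\text{on the support of every }\Psi\in\cL .
\end{equation}

For integers $t\in[\alpha L,2\alpha L]$, let $\chi_t(x)$ and $\tilde\chi_t(x)$ be the sine and the cosine of
\[
f\bigl(\eps(\dist(x,\cV\setminus\Lambda)-t)\bigr),\qquad x\in\Lambda .
\]
Then $\chi_t$ vanishes near the boundary of $\Lambda$, and $\tilde\chi_t$ vanishes outside $\Gamma$. Apply \eqref{eq:IMS} to the functions
\[
F_{t,O}=\prod_{i\notin O}\chi_t(x^i)\prod_{i\in O}\tilde\chi_t(x^i),\qquad O\subset\{1,\dots,n\}.
\]
The error is at most $C\eps^2n$. We call the particles in $O$ \emph{outer} and the others \emph{inner}. By \eqref{eq:layer}, only sets with $|O|\le\eps L^d$ contribute. By (SI), (M$_q$) and \eqref{eq:layer}, the energy of the outer particles alone is at least half of their kinetic energy, minus $C\eps L^d$.

We next bound the interaction between inner and outer particles. Summed over $O$ with the weights $F_{t,O}^2$, it is at least
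\[
-\sum_{i\ne j}\chi_t(x^i)^2\tilde\chi_t(x^j)^2\zeta(|x^i-x^j|).
\]
For given $x,y$, the product $\chi_t(x)\tilde\chi_t(y)$ is nonzero for at most $|x-y|+1+1/\eps$ values of $t$. So the average over $t$ of the last sum is at most
\begin{equation}\label{eq:cross}
\frac{C}{\eps\alpha L}\sum_{z,z'}N_zN_{z'}\psi(z-z'),\qquad\psi(z)=(1+|z|)\,\zeta\bigl((|z|-1)^+\bigr)\one_{|z|\le CL}.
\end{equation}
We claim that \eqref{eq:cross} is $o(L^d)$, uniformly on the configurations under consideration.
\begin{itemize}
\item If $U\ge0$, take $\zeta=0$.
\item If $p\ge2$, or for lattice fermions, we have $\|N\|_2^2\le CL^d$. Also $\|\psi\|_1=o(L)$ by dominated convergence.
\item There remain fermions in $\R^3$, with $p=5/3$. A profile satisfies $\zeta(r)=o(r^{-3})$, so $\|\psi\|_{5/4}=o(L^{2/5})$. By Young's convolution inequality and \eqref{eq:occ}, the double sum is at most $\|N\|_{5/3}^2\|\psi\|_{5/4}=O(L^{18/5})\,o(L^{2/5})=o(L^4)$.
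\end{itemize}

Let $T_m$ be the Neumann kinetic energy operator of $m$ particles in $\Gamma$, and put
\[
A_m=H_\omega(\Lambda,n-m)\otimes1+1\otimes\tfrac12T_m,
\]
with Dirichlet conditions in the first factor. Up to the order of its variables, $F_{t,O}\Psi$ lies in the form domain of $A_{|O|}$. We have shown that, for $\Psi\in\cL$ and large $k$,
\begin{equation}\label{eq:split}
\operatorname*{average}_t\ \sum_O\bigl\langle F_{t,O}\Psi,A_{|O|}F_{t,O}\Psi\bigr\rangle\le E'\|\Psi\|^2,\qquad E'=E+C\eps L^d .
\end{equation}

\emph{Step 4: counting states.} We claim that, for some $m\le\eps L^d$,
\begin{equation}\label{eq:goal}
E_\omega(\Lambda,n-m,S-C\eps L^d)\le E' .
\end{equation}
For Maxwell--Boltzmann statistics $S=0$, and this follows at once from \eqref{eq:split} and $T_m\ge0$.

For bosons and fermions, the $\binom nm$ sets $O$ of size $m$ give equal terms. Keep one of them with the weight $\binom nm$. Then \eqref{eq:split} provides an isometric copy of $\cL$ on which $\bigoplus_t\bigoplus_{m\le\eps L^d}A_m\le E'$. This operator therefore has at least $e^S$ eigenvalues not exceeding $E'$. Each of them is the sum of an eigenvalue of $H_\omega(\Lambda,n-m)$ and half an eigenvalue of $T_m$. The former is at most $E'$. By \eqref{eq:apriori}, the latter is at most $CL^d$.

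Let $\lambda_j$ be the eigenvalues of $T_1$. The number of eigenvalues of $\bigoplus_{m\le\eps L^d}T_m$ not exceeding $CL^d$ is at most
\[
e^{C\eps L^d}\sum_m2^{-m}\Tr e^{-\eps T_m}\le e^{C\eps L^d}\prod_j\bigl(1-\tfrac12e^{-\eps\lambda_j}\bigr)^{-1}\le\exp\Bigl(C\eps L^d+\sum_je^{-\eps\lambda_j}\Bigr).
\]
Bracketing into cells gives $\sum_je^{-\eps\lambda_j}\le C_\eps|\Gamma|$, which is at most $\eps L^d$ if $\alpha$ is small. The number of pairs $(t,m)$ is polynomial in $L$, and \eqref{eq:goal} follows.

Apply Lemma \ref{lem:lower} to \eqref{eq:goal}, along a subsequence on which $m/L^d$ converges. It gives $\dist(X,\cK)\le C\eps$. Hence $X\in\cK$.

\emph{Step 5: periodized interactions.} Here $\Lambda=Q_\ell$, $L=2\ell+1$, and $|U|$ is bounded by a profile $\eta$ outside a ball. Repeat a configuration periodically $j^d$ times, apply (SI) or (SS), divide by $j^d$, and let $j\to\infty$. The interaction of a particle with its own copies is bounded by a quantity that tends to $0$ with $1/L$. So, for large $L$, the potential $U^{\rm per}$ obeys the same bound on $\Lambda$, with $B+1$ in place of $B$. (If the bound is known only almost everywhere, first displace all particles by small independent random vectors and average. Then let the displacements tend to zero; the bound survives almost everywhere, since $U$ is approximately continuous at almost every point where it is finite.)

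If $\dist(x,\cV\setminus\Lambda)\ge\alpha L$ and $y\in\Lambda$, the terms added to $U(x-y)$ by periodization have total modulus at most
\[
\sum_{z\ne0}\eta(\alpha L|z|/2)=o(L^{-d}).
\]
Thus replacing $U^{\rm per}$ by $U$ in all pairs that contain an inner particle costs $o(L^d)$, and Steps 1--4 apply unchanged. For the upper bound, use Dirichlet trial functions in the concentric cube of side $(1-2\alpha)L$. Then let $\alpha\to0$, using the continuity of $e$ in the interior of $\cF$.\qed

\section{Counterexamples}\label{sec:counter}

\subsection{An Integrable Interaction without Thermodynamic Limit}

We prove Theorem \ref{th:counter}(1). The medium has wells on a sparse sequence of scales. A single well can hold all the particles of a box of its own scale, but the tail of $U$ prevents the use of many wells at once.

For $j\ge1$ put $k_j=2^{10^j}$, $\ell_j=k_j^2$ and $L_j=k_j^3$. Let $\Omega$ be the square of the group of $2$-adic integers, with Haar measure and the ergodic action $\tau_z\omega=\omega+z$. A \emph{well of generation $j$} is a horizontal segment of $\ell_j$ sites whose left end $z$ satisfies $z+\omega\equiv0\pmod{L_j}$. Let $V_\omega=0$ on the wells and $V_\omega=200$ elsewhere.

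Take $U=U_0+U_1$. Here $U_0(0,0)=4$, $U_0(\pm1,0)=-2$, and $U_0=0$ elsewhere, while
\[
U_1=\sum_jk_j^{-7}\one_{B_j},\qquad B_j=\{(x_1,aL_j):|x_1|<\ell_j,\ a\in\Z,\ 1\le|a|\le k_j^3\}.
\]
Then $\|U_1\|_1\le4\sum_jk_j^{-2}$. The interaction energy equals $D+W'-2n$, where
\[
D=\sum_z\bigl(N_{z+(1,0)}-N_z\bigr)^2,\qquad W'=\sum_{i<j}U_1(x^i-x^j)\ge0 .
\]
So $U$ is stable and summable. Spreading the particles evenly costs $O(n)$ at every density, so no critical density is involved. From now on $\Lambda=[-R,R)^2$ and $n=4R^2$.

\emph{The scales $R=L_j$.} Here $n=4\ell_j^3$, and $\Lambda$ contains a whole well of generation $j$. Put $16\ell_j\min(i,\ell_j-i)$ particles on its site number $i$, for $0\le i<\ell_j$. This uses exactly $n$ particles. The corresponding occupation number state has kinetic energy $4n$, potential energy $0$, $D=64n$ and $W'=0$. Hence
\begin{equation}\label{eq:low}
E_\omega(\Lambda,n,0)\le66n .
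\end{equation}

\emph{The scales $R=k_j^6$.} A well of generation $i$ meets $\Lambda$ with probability at most $2R/L_i$. By the Borel--Cantelli lemma, almost surely for large $j$, only generations $i\le j$ meet $\Lambda$.

Fix such an $i$ and drop it from the notation. Divide the wells of this generation that meet $\Lambda$ into groups of $k^3$ vertically consecutive wells. There are at most $4R/L$ columns, each with $2R/L$ wells, so the number of groups is $g\le2n/k^9$.

Extend each well $I$ to the right to a segment $I^*$ of $k\ell=L$ sites. These segments are disjoint. Let $D_I$ be the part of $D$ coming from bonds in $I^*$. For $z,z'\in I^*$ we have $N_z\le N_{z'}+(LD_I)^{1/2}$. Averaging over $z'$ and summing over $z\in I$, we bound the number $m_I$ of particles in $I$:
\[
m_I\le\frac1k\sum_{z\in I^*}N_z+(k^7D_I)^{1/2}.
\]
Choose a most populated well in each group. By the Schwarz inequality, the chosen wells hold in total at most
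\[
n/k+(gk^7D)^{1/2}\le\bigl(n+\sqrt{2nD}\bigr)/k
\]
particles.

Suppose a group holds $m$ particles, of which $m^*$ are in the chosen well. Its contribution to $W'$ is at least
\[
\tfrac12k^{-7}\Bigl(m^2-\sum_Im_I^2\Bigr)\ge\tfrac12k^{-7}(m-m^*)^2 .
\]
So the other wells hold at most $(2gk^7W')^{1/2}\le2\sqrt{nW'}/k$ particles.

If $D+W'\le100n$, the wells of all generations thus hold at most $(1+\sqrt{600})\,n\sum_ik_i^{-1}<n/2$ particles. The potential energy is then at least $100n$. In every configuration, therefore, the potential and interaction energies add up to at least $98n$. Hence $E_\omega(\Lambda,n,0)\ge98n$, almost surely for large $j$. Comparison with \eqref{eq:low} proves the claim.\qed

\subsection{Bosons with Neumann Conditions}

We prove Theorem \ref{th:counter}(2). The mechanism is condensation at the boundary, known for the free Bose gas with attractive boundary conditions \cite{Ro76}. Here the medium turns the Neumann condition into a randomly attractive one.

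Take $0\le g_0\in C_c^\infty(-\frac14,\frac14)$ with $g_0(0)=1$ and $\int g_0\le\frac1{10}$. Let the $\omega_z$, $z\in\Z$, be independent and uniform on $\{0,1\}$. Put
\[
g(x)=\sum_z\omega_zg_0(x-z-\tfrac12),\qquad V_\omega=g^2-g' .
\]
Write $Q_\ell=(-b,b)$ with $b=\ell+\frac12$ and $\ell\ge1$. For $\psi\in H^1(Q_\ell)$, integration by parts gives
\[
h_\omega(\psi)=\int_{-b}^b|\psi'+g\psi|^2+g(-b)|\psi(-b)|^2-\omega_\ell|\psi(b)|^2 .
\]
If $\omega_\ell=0$, this is nonnegative. Since $U\ge0$, we get $E_\omega^{\rm N}(Q_\ell,n,0)\ge0$.

If $\omega_\ell=1$, take
\[
\psi(x)=\Bigl(1-\frac{b-x}2\Bigr)^+\exp\int_x^bg .
\]
Since $\int_{b-2}^bg\le\frac15$, we have $h_\omega(\psi)\le\frac12e^{2/5}-1<-\frac14$ and $\|\psi\|^2\le\frac23e^{2/5}<1$. The interaction vanishes on the support of $\psi^{\otimes n}$. Hence $E^{\rm N}_\omega(Q_\ell,n,0)\le-n/4$.

The two alternatives occur independently for different $\ell$, each with probability $\frac12$. So the energy per particle converges neither almost surely nor in probability.\qed

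\end{document}
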